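# Optimal packings of many congruent circles on a flat torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the densest packings of $N$ congruent circles on a fixed flat torus when $N$ is large. We prove that the gap between the optimal density and $\pi/\sqrt{12}$ is asymptotically equal to the gap for the best lattice packing with some circles removed. This holds on the square torus, on the triangular torus, and on almost every other flat torus. For the square torus we obtain an explicit asymptotic formula for the gap, and show that the gap is $N^{-2/3+o(1)}$ for almost all $N$. For the triangular torus we determine the optimal density for every large $N$ with an error below $\exp(-N^c)$. The proofs use no computer.

## 1. Preface

### 1.1. History

By the theorem of Thue and Fejes Tóth [8], congruent circles cannot be packed in the plane with density above $\rho_\triangle=\pi/\sqrt{12}$. In a bounded container the optimal density tends to $\rho_\triangle$ as the number of circles grows, so the real question is how much is lost. In a square the wall causes a loss of order $N^{-1/2}$ (see [6]). A flat torus has no wall, and the loss comes only from the mismatch between its periods and the triangular lattice.

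A packing could absorb this mismatch by a uniform strain, or by vacancies, dislocations, grain boundaries and regions with no order at all. We show that, asymptotically, uniform strain and vacancies cannot be improved upon. The packing problem thereby becomes a problem of arithmetic.

### 1.2. The formal statement

Let $\mathbb T=\mathbb C/\Gamma$ be a flat torus, where $\Gamma$ has a basis $\gamma_1,\gamma_2$ and *modulus* $\tau=\gamma_2/\gamma_1$ with $\operatorname{Im}\tau>0$. Put $\omega=e^{i\pi/3}$. The square torus has $\tau=i$, and the triangular torus has $\tau=\omega$.

A packing of $N$ circles of diameter $d$ is a $\Gamma$-periodic set with $N$ points per period and mutual distances at least $d$. Its *deficit* is
$$W=\frac{2\,|\mathbb T|}{\sqrt3\,d^2}-N\ge 0,$$
so its density is $\rho_\triangle N/(N+W)$. Let $W(N)$ be the least deficit and $\rho(N)$ the greatest density.

A lattice containing $\Gamma$ with index $M\ge N$ gives a packing of $N$ circles when $M-N$ of its points are deleted. Let $W_*(N)\ge W(N)$ be the least deficit of these *lattice packings with vacancies*.

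### 1.3. Known results for the torus

On the square torus the optimal packings were found for $N\le5$ by Dickinson, Guillot, Keaton and Xhumari [7], and for $N=6,7,8$ by Musin and Nikitenko [11], who enumerated irreducible contact graphs. For $N\le4$ they are known on every flat torus [3].

For general $N$ one has $W(N)=O(\sqrt N)$. Connelly, Funkhouser, Kuperberg and Solomonides [6] used continued fractions to construct sparse sequences of packings with bounded deficit on the square torus. As far as we know, no lower bound tending to infinity has been proved along any sequence of $N$.

On the triangular torus, $W(N)=0$ exactly when $N$ is a *Loeschian number* $a^2+ab+b^2$. The density gap conjecture of Connelly and Dickinson [5], in the form stated in [6], asserts that $\rho(N)\le\rho_\triangle N/(N+1)$ for all other $N$. They verified the bound for certain jammed packings made of triangles and rhombi.

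For Coulomb energy on a torus, Muratov and Simon [10] have announced that a minimizer is close to a lattice when its excess energy is below a small constant. Here the deficit may be almost as large as $\sqrt N$, so there may be many defects.

## 2. Main results

**Theorem 1.** *Fix a flat torus and $0<\eta<1/2$. Consider a packing of $N\ge N_0$ circles of diameter $d$ with deficit $W\le N^{1/2-\eta}$. Then there is a lattice $\Lambda\supset\Gamma$ of index at least $N$ whose minimal distance is at least*
$$d\,(1-CN^{-1-\eta/3}W).$$
*All but $CN^{1-\eta/2}$ centers lie within $CN^{-\eta/2}d$ of a translate of $\Lambda$. Here $C$ and $N_0$ depend only on $\tau$ and $\eta$. In particular, if $W(N)\le N^{1/2-\eta}$, then*
$$W(N)=\bigl(1+O(N^{-\eta/3})\bigr)\,W_*(N).$$
*For every algebraic $\tau$, and for almost every $\tau$, there is $\eta>0$ such that this last hypothesis holds for all large $N$.*

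The next theorem concerns a dense set of tori which includes the triangular one.

**Theorem 2.** *Let $\tau\in\mathbb Q(\omega)$. Let $M(N)$ be the least $M\ge N$ such that $\Gamma$ has index $M$ in some triangular lattice. There is $c>0$ such that for all large $N$*
$$\frac{N}{M(N)}\,\rho_\triangle\ \le\ \rho(N)\ \le\ \frac{N}{M(N)}\,\rho_\triangle+\exp(-N^c).$$
*The first inequality is strict whenever $M(N)\ge N+2$, so an error term is necessary.*

On the triangular torus, $M(N)$ is the first Loeschian number not less than $N$. This gives the following.

**Corollary.** *The density gap inequality holds for all large non-Loeschian $N$ such that $N+1$ is not Loeschian. If $N+1$ is Loeschian, it holds up to $\exp(-N^c)$.*

For the square torus, put $H(z)=\max(\operatorname{Re}z,\operatorname{Re}\omega^2z,\operatorname{Re}\omega^4z)$, so that $|z|/2\le H(z)\le|z|$. Define
$$A(N)=\min\Bigl\{M-N+\frac{H(\alpha^2+\beta^2)}{\sqrt3}\ :\ \alpha,\beta\in\mathbb Z[\omega],\ \ M=\frac{2}{\sqrt3}\operatorname{Im}(\bar\alpha\beta)\ge N\Bigr\}.$$

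**Theorem 3.** *On the square torus,*
$$W(N)=\bigl(1+O(N^{-1/40})\bigr)A(N)=O(N^{2/5}).$$
*For every $\varepsilon>0$ we have $N^{1/3-\varepsilon}\le W(N)\le N^{1/3+\varepsilon}$ outside a set of $N$ of density zero. Thus $\rho_\triangle-\rho(N)=N^{-2/3+o(1)}$ for almost all $N$.*

## 3. Basic definitions and preliminary results

We scale the torus so that $d=1$ and write $|\mathbb T|=L^2$, with $L$ large. Until the end of Section 7.1 we put $\varepsilon=\eta/100$. The constants in $O(\cdot)$ and $\ll$ may depend on $\tau$ and $\eta$, but they are absolute in Lemmas 1–4. We write $c_0$ for a small absolute constant and $r_0$ for a large one.

Fix $C_0$ so that a fundamental parallelogram containing $0$ has diameter at most $C_0L/100$. A periodic subset of a periodic set then occupies the same fraction of it on the torus and in any disk of radius at least $C_0L$, up to a factor $2$.

We use Vitali's lemma: a family of disks of bounded radii has a disjoint subfamily whose fivefold dilates cover the whole family.

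**Waste.** Let $X$ have mutual distances at least $1$ and be *saturated*, meaning that no point can be added. By Fejes Tóth's theorem [8], every Voronoi cell $V(x)$ has area at least $a_0=\sqrt3/2$, with equality only for the regular hexagon. Put
$$w(x)=|V(x)|/a_0-1,\qquad E(S)=\sum_{x\in X\cap S}w(x).$$
On the torus, the total waste $E(\mathbb T)$ is the deficit.

**Lattices.** From now on translates of lattices are also called lattices, and their points are called *sites*. A *unit lattice* is a congruent copy of $\mathbb Z[\omega]$. Every lattice in Sections 3–6 has six shortest vectors, its *edges* $\pm e_1,\pm e_2,\pm e_3$ with $e_2=e_1+e_3$. They lie within $1/100$ of the vertices of a regular unit hexagon. A *row* is a line through a site in the direction of an edge.

**Lemma 1.** (a) *If $w(x)\le c_0$, then exactly six other points of $X$ lie within $3/2$ of $x$. They are within $O(w(x))$ of the vertices of a regular unit hexagon centered at $x$.*

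(b) *Let $r\ge1$. If $E=E(B(z,10r))$ is small enough in terms of $r$, then there is a unit lattice all of whose sites in $B(z,r)$ are within $O_r(E)$ of $X$.*

*Proof.* By compactness and the equality case above, $V(x)$ is determined by six neighbors close to a regular unit hexagon, and no other point is within $3/2$. Let their distances from $x$ be $1+d_j$, and let the angles between them be $\alpha_j$.

The cell contains the circumscribed hexagon of inradius $1/2$ with the same normals. That hexagon has area $\frac14\sum\tan(\alpha_j/2)\ge a_0$, and moving its $j$th side outwards by $d_j/2$ adds area $\gg d_j$. Hence $d_j\ll w(x)$. Consecutive neighbors are at least $1$ apart, so $\alpha_j\ge\pi/3-O(w(x))$. Since $\sum\alpha_j=2\pi$, this proves (a).

For (b), take the lattice generated by the hexagon of a point nearest to $z$, and apply (a) repeatedly along lattice paths. The hexagons of adjacent points share an edge up to $O(E)$. ∎

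**Fitting.** A unit lattice *$t$-fits* a disk if all but a fraction $10^{-5}$ of its sites in the disk are within $t$ of $X$.

**Lemma 2.** *Let $t\le c_0$ and $r\ge r_0$. Suppose $\Lambda_1,\Lambda_2$ $t$-fit two disks of radii at most $10r$, both containing $B(z,r)$. Then $\Lambda_2=g\Lambda_1$ for an isometry $g$ with $|g(y)-y|\ll t(1+|y-z|/r)$.*

*Proof.* The cells of $X$ have area at least $a_0$ and diameter at most $2$. So $B(z,r+1)$ contains at most $(1+O(1/r))\pi r^2/a_0$ points of $X$. Consequently at least 98% of the sites of $\Lambda_1$ in $B(z,r)$ are within $2t$ of $\Lambda_2$. Some row therefore has $n\ge r$ consecutive sites $y_0+ke$ in this disk, at least 90% of which have this property.

Two of these sites are adjacent, so $\Lambda_2$ has an edge $e+\zeta$ with $|\zeta|\le4t$. The collinear points $y_0-k\zeta$ have the same distances to $\Lambda_2$ as the points $y_0+ke$.

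Suppose $\zeta\neq0$. A visit of this progression to the $2t$-neighborhood of a site of $\Lambda_2$ lasts at most $8t/|\zeta|$ steps. Visits to different sites are separated by at least $1/(2|\zeta|)$ steps. As $t$ is small, only one site can be visited, and hence $|\zeta|\ll t/r$. The last bound also holds if $\zeta=0$.

Let $g$ rotate $e$ to $e+\zeta$ and send one of the selected sites to the nearby site of $\Lambda_2$. ∎

**Displacements and holes.** A *displacement* is a function $u$, defined on some of the sites, such that $|e+\Delta_eu|\ge1$ wherever $\Delta_eu(y)=u(y+e)-u(y)$ is defined. If $\sigma\ge0$ and all edges satisfy $|e|^2\le1+\sigma$, then
$$2\langle\Delta_eu,e\rangle+|\Delta_eu|^2\ \ge\ 1-|e|^2\ \ge\ -\sigma. \tag{1}$$
A *system of holes* is a finite family of disks on $\mathbb T$ with radii at least $1$. Its *size* is the sum of the radii.

## 4. The idea of the proof

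A defect of diameter $r$ should waste an area of order $r$. When $W$ is much smaller than $L$, most long rows should therefore meet no defect. An induction on the scale turns this into a single periodic lattice $\Lambda$ which matches $X$ outside holes of small size.

The main difficulty is that the holes might contain more points of $X$ than sites of $\Lambda$. To exclude this we use the one-sided inequality (1). A displaced circle pushes the row in front of it, and each circle of that row pushes one of two other rows. A whole sector is displaced, which is too expensive. So the displacement around the holes is much smaller than first estimated, and comparing areas shows that the holes lose circles in total. When $\Lambda$ is exactly triangular, the improvement can be repeated, and it nearly squares the error each time.

Propagation of displacements in the hexagonal packing goes back to the stability theorem of Bárány and Dolbilin [2]. Lemma 3 is a discrete relative of the Korn–Poincaré inequality of Chambolle, Conti and Francfort [4], which also uses lines that avoid defects. Lemma 4 uses the classical determinant proof of Korn's inequality. The summation over scales is Campanato's method.

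## 5. Technical details

**Lemma 3.** *Let $u$ be a complex function on some sites of a triangular lattice, and let $r\ge r_0$. Call a row of direction $e$ good if $u$ is defined at all its sites in $B(z,20r)$ and $\langle u,e\rangle$ varies there by at most $h$. Suppose that in each direction at most $r/100$ of the rows meeting this disk are not good. Then there are $c\in\mathbb C$ and $\theta\in\mathbb R$ such that*
$$u(y)=c+i\theta(y-z)+O(h)$$
*at every site $y\in B(z,r)$ lying on three good rows.*

*Proof.* Take a site nearest to $z$ as the origin, write sites as $ae_1+be_3$, and put $n=\lceil2r\rceil$. The sites of $B(z,r)$ have $|a|,|b|\le n$. We use only indices $|a|,|b|\le4n$, whose sites lie in $B(z,20r)$.

On good rows, $\langle u,e_1\rangle$, $\langle u,e_3\rangle$ and $\langle u,e_2\rangle$ equal numbers $f(b)$, $g(a)$ and $k(a-b)$, up to $h$. Thus $f(b)+g(a)=k(a-b)+O(h)$ when the three rows are good. For $0\le j\le2n$ it follows that
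$$f(b+j)-f(b)=-\bigl(g(a+j)-g(a)\bigr)+O(h)$$
when the five rows involved are good.

Few rows are not good, so any two admissible values of $b$ have a common admissible $a\in[-n,n]$, and conversely. Hence there is $D(j)$ such that
$$f(b+j)-f(b)=D(j)+O(h),\qquad g(a+j)-g(a)=-D(j)+O(h)$$
whenever the two rows in question are good. Choosing $b$ with $b$, $b+j$ and $b+j+j'$ good gives $D(j+j')=D(j)+D(j')+O(h)$ for $j+j'\le2n$.

Put $\tilde D(j)=D(j)-jD(2n)/2n$. Since $\tilde D(j)=-\tilde D(2n-j)+O(h)$, the maximum of $|\tilde D|$ is attained, up to $O(h)$, at some $j\le n$. Then $\tilde D(2j)=2\tilde D(j)+O(h)$ shows that this maximum is $O(h)$.

So $f$ and $g$ are affine up to $O(h)$, with opposite slopes. Such pairs are exactly the components of the maps $y\mapsto c+i\theta(y-z)$. ∎

**Lemma 4.** *Let $D$ be a union of $n$ lattice triangles, in the plane or on the torus, with $p$ boundary edges. Let $u$ be a displacement on their vertices with $|u|\le t\le c_0$. With sums taken over the sides of these triangles:*

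(a) $\sum|\Delta_eu|^2\ll t^2p+t\sigma n$;

(b) $\sum|\langle\Delta_eu,e\rangle|\ll tp+\sigma n$;

(c) $(1-|e|^2)\,n\le C(tp+t\sigma n)$ *for every edge $e$.*

*Proof.* Extend $u$ affinely to each triangle. Let $G$ be its gradient there and $S$ the symmetric part of $G$. Green's formula gives, with sums over triangles,
$$\sum\langle Ge,e\rangle=O(tp),\qquad \sum\det G=O(t^2p).$$
The three numbers $\langle Ge_j,e_j\rangle$ determine $S$. By (1), their negative parts are $O(\sigma+|G|^2)$. Hence
$$\sum|S|\ll tp+\sigma n+\sum|G|^2.$$
Also $|G|^2=2|S|^2-(\operatorname{tr}G)^2+2\det G$ and $|S|\ll t$. Therefore
$$\sum|G|^2\ll t^2p+t\sigma n+t\sum|G|^2.$$
The last term is absorbed on the left, which gives (a) and then (b). Summing the first inequality of (1) over the triangles gives (c). ∎

**Lemma 5.** *There is an absolute constant $\varphi>0$ with the following property. Let the lattice be $\Gamma$-periodic, and let $\mathcal H$ be a system of holes of size $m\le L^{1-\varepsilon}$. Let $u$ be a periodic displacement defined outside $\mathcal H$, with $|u|\le t\le c_0$. Suppose that $u$ is defined and $|u|\le q$ at all but a fraction $\varphi$ of the sites of the torus. Then $\mathcal H$ can be enlarged to a system $\mathcal H'$ of size $O(m)$ outside which*
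$$|u|\ll L^{\varepsilon}(q+t^2+\sigma L).$$

*Proof.* Put $K=5^{1/\varepsilon}$ and $b_0=t^2+\sigma L$. We will choose $\theta$ small and $A$ large in terms of $K$.

*The enlarged holes.* Lift the holes to the plane, and let $\mu(y,R)$ be the sum of the radii of those meeting $B(y,R)$. We construct $\mathcal H'$ so that every $y$ outside it satisfies
$$\mu(y,R)\le\theta R\qquad(1\le R\le2KC_0L). \tag{2}$$
For $R\gg L$ this is automatic, since $\mu\ll m$.

Suppose (2) fails for a smaller $R$. Either $y$ lies in the double of a hole, or the holes with centers in $B(y,2R)$ have radii summing to more than $\theta R$. By Vitali's lemma on the torus, the points of the second kind are covered by disks of total radius at most $10m/\theta$. Let $\mathcal H'$ consist of these disks and the doubled holes.

*Passing to a smaller scale.* Fix a site $y$ outside $\mathcal H'$. Let $P(r,q)$ be the statement that $u$ is defined and $|u|\le q$ at all but a fraction $2\varphi$ of the sites in $B(y,r)$. We claim that, for $1\le r\le C_0L$,
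$$P(Kr,q)\ \Longrightarrow\ P\bigl(r,\,5q+O(b_0)\bigr). \tag{3}$$

Put $R=Kr$. Call a row *clean* if its sites in $B(y,R)$ are at distance more than $2$ from $\mathcal H$, and $\sum|\Delta_eu|^2\le Ab_0$ along this part of the row.

Apply Lemma 4(a) to the triangles in $B(y,R+2)$ whose vertices avoid $\mathcal H$. By (2) they have $O(R)$ boundary edges, so the sum of $|\Delta_eu|^2$ over their sides is $O(Rb_0)$. Thus only $O((\theta+1/A)Kr)$ rows meeting $B(y,R)$ are not clean. Choose $\theta$ and $A$ so that this number is at most $\varphi'r$, with $\varphi'$ a small enough multiple of $\varphi$. Then all but a fraction $2\varphi$ of the sites $z\in B(y,r)$ lie on three clean rows.

Along a clean row, (1) gives
$$\langle u(z),e\rangle\le\langle u(z+je),e\rangle+O(b_0)\qquad(j\ge0), \tag{4}$$
as long as both sites are in $B(y,R)$.

Let $z\in B(y,r)$ lie on three clean rows. Write a given edge as $e=e^++e^-$, where $e^\pm$ are the two edges next to it. Choose integers $j,k\in[1,R/4]$ uniformly at random. The rows through $z+je$ in the directions $e^\pm$ are clean with probability $1-O(\varphi')$. Each point $z+je+ke^\pm$ is uniformly distributed on $\gg R^2$ sites of $B(y,R)$, so it satisfies $|u|\le q$ with probability $1-O(\varphi)$. For small $\varphi$, some choice of $j,k$ has all these properties.

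Using (4) three times,
$$\langle u(z),e\rangle\le\sum_\pm\langle u(z+je),e^\pm\rangle+O(b_0)\le 2.1\,q+O(b_0).$$
This holds for all six edges $e$, and (3) follows.

*Iteration.* Start with $P(K^n,q)$, where $C_0L\le K^n<KC_0L$, and apply (3) $n$ times. The disk $B(y,1)$ contains at most seven sites, so for small $\varphi$ none of them is exceptional. Therefore $|u(y)|\ll5^n(q+b_0)\ll L^\varepsilon(q+b_0)$. ∎

## 6. Proof of Theorem 1

If $W=0$, all cells are regular hexagons and the packing is a lattice. So let $W>0$. Add points until we obtain a saturated periodic set $X$, with $N_1\ge N$ points per period. Then $E(\mathbb T)\le W$ and $L^2\asymp N$. Put
$$\delta=W/L\ll L^{-2\eta}.$$

### 6.1. First step: finding the lattice

Call a pair $(z,r)$ *$\kappa$-light* if $E(B(z,100r))\le\kappa r^{1-\varepsilon}$.

**Proposition 1.** *There are $C_1,C_2,\kappa_0>0$, depending only on $\varepsilon$, such that the following holds for $0<\kappa\le\kappa_0$ and $r\ge r_0$.*

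(a) *If $(z,r)$ is $\kappa$-light, then some unit lattice $C_1\kappa r^{-\varepsilon}$-fits $B(z,r)$.*

(b) *If $(z,s)$ is $\kappa$-light for all $s\in[r_0,r]$, then every site in $B(z,2)$ of any such lattice is within $C_2\kappa$ of $X$.*

*Proof.* In this proof the implied constants are absolute. We choose a small absolute $c_1$, then $\lambda=\lambda(\varepsilon)$, then $C_1$ and $C_2$, and finally $\kappa_0$.

Statement (a) for all radii up to $r$ implies (b) for $r$. Indeed, use Lemma 2 to compare lattices fitting $B(z,r),B(z,r/2),\dots$, down to a radius in $[r_0,2r_0)$. Then compare the last one with the lattice of Lemma 1(b). The motions near $z$ are bounded by a geometric series whose sum is $O(C_1\kappa/\varepsilon)$.

For $r\le2r_0/\lambda$, statement (a) follows from Lemma 1(b) when $C_1$ is large enough. Now let $r>2r_0/\lambda$, and assume (a) and (b) for radii up to $\lambda r$. Let $(z,r)$ be $\kappa$-light.

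*Most lines avoid the defects.* Let $Z$ be the set of $y\in B(z,50r)$ such that $(y,s)$ is not $\kappa$-light for some $s\in[r_0,\lambda r]$. Vitali's lemma gives disjoint disks $B(y_j,100s_j)\subset B(z,100r)$ whose fivefold dilates cover $Z$. Comparing their waste with that of the large disk gives $\sum s_j^{1-\varepsilon}\le r^{1-\varepsilon}$. Hence
$$\sum s_j\le\lambda^\varepsilon r.$$
Choose $\lambda$ so small that every projection of $Z$ has length less than $r$, and at most $c_1r$ rows of any unit lattice meet $Z$.

There are a horizontal and a vertical line which miss $Z$ and pass within $r$ of $z$. Let $y_0$ be their common point, and let $\Lambda_0$ be a lattice given by (a) for $(y_0,\lambda r)$.

*A rough matching.* Consider a row of $\Lambda_0$ that meets $B(z,20r)$ and misses $Z$. It crosses one of our two lines inside $B(z,50r)$. So each of its sites $y\in B(z,30r)$ is joined to $y_0$ by a path of length $O(r)$ in $B(z,50r)\setminus Z$.

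Place $O(1/\lambda)$ points along this path, at most $\lambda r/2$ apart. Compare their lattices at radius $\lambda r$ by Lemma 2, and apply (b) at $y$. We find a point $x_y=y+u(y)\in X$ with
$$|u(y)|\le t:=C_3\kappa,$$
where $C_3\ge1$ depends on $C_1$, $C_2$ and $\lambda$. We take $\kappa_0$ so small that $t\le c_0$, $C_3^2\kappa\le1$, and Lemma 1(a) applies at every $x_y$.

*Removing the dependence on $C_3$.* Let $e$ be the direction of such a row, and let $\Omega$ be the sum of $w(x_y)$ over its sites in $B(z,30r)$. By Lemma 1(a),
$$|u(y+e)-2u(y)+u(y-e)|\ll w(x_y),\qquad 0\le|e+\Delta_eu(y)|^2-1\ll w(x_y).$$
Thus $\Delta_eu$ varies by $O(\Omega)$ along the row. Its mean is $O(t/r)$, so $|\Delta_eu|\ll\Omega+t/r$. Summation by parts gives $\sum|\Delta_eu|^2\ll t(\Omega+t/r)$. The second estimate above now yields
$$\sum|\langle\Delta_eu,e\rangle|\ll\Omega+t^2/r.$$

Since $(z,r)$ is $\kappa$-light, at most $c_1r$ of these rows in each direction have $\Omega>\kappa r^{-\varepsilon}/c_1$. Also $t^2/r\le\kappa r^{-\varepsilon}$. So Lemma 3 applies with $h=O(\kappa r^{-\varepsilon})$, where the constant is absolute. It gives
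$$u(y)=c+i\theta(y-z)+O(\kappa r^{-\varepsilon})$$
at all but a fraction $O(c_1)$ of the sites in $B(z,r)$.

Two such sites at distance at least $r$ show that $|c|+|\theta|r\ll t$. Hence the isometry $y\mapsto z+c+e^{i\theta}(y-z)$ differs from $y\mapsto y+c+i\theta(y-z)$ by $O(t^2/r)$ on $B(z,r)$. The image of $\Lambda_0$ under this isometry therefore $O(\kappa r^{-\varepsilon})$-fits $B(z,r)$. The constant is absolute, so taking $C_1$ larger than it completes the induction. ∎

**Proposition 2.** *There is a $\Gamma$-periodic lattice $\Lambda$, obtained from a unit lattice by an affine map with linear part $I+O(\delta/L)$, with the following property. For every $\kappa\in[L^{2\varepsilon}\delta,\ \delta^{1/2}]$ there is a system of holes $\mathcal H_\kappa$ of size*
$$m_\kappa\ll L^\varepsilon E(\mathcal H_\kappa)/\kappa\le L^{1+\varepsilon}\delta/\kappa$$
*such that every site outside $\mathcal H_\kappa$ is within $O(\kappa)$ of $X$. If $\tau\in\mathbb Q(\omega)$, then $\Lambda$ is triangular.*

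*Proof.* Put $R=C_0L$. The pair $(0,R)$ is $O(L^\varepsilon\delta)$-light, so some unit lattice $\Lambda_1$ $O(\delta)$-fits $B(0,R)$. By periodicity, $\Lambda_1+\gamma_j$ fits $B(\gamma_j,R)$ equally well. Lemma 2 shows that $\gamma_j$ is within $O(\delta)$ of a vector $\gamma_j'\in\Lambda_1-\Lambda_1$.

Let $F$ be the real-linear map with $F\gamma_j'=\gamma_j$. Then $F=I+O(\delta/L)$. Choose $y_1\in\Lambda_1$ nearest to $0$, and put $\Lambda=y_1+F(\Lambda_1-y_1)$. This lattice is $\Gamma$-periodic and differs from $\Lambda_1$ by $O(\delta)$ on $B(0,R)$.

Suppose $k\tau\in\mathbb Z[\omega]$ for some positive integer $k$. Then $k(\gamma_2'-\tau\gamma_1')$ belongs to $\Lambda_1-\Lambda_1$ and has length $O(\delta)$. So it vanishes, and $F$ is a similarity.

Now consider the pairs $(y,s)$ with $r_0\le s\le R$ which are not $\kappa$-light. They satisfy $s^{1-\varepsilon}\ll W/\kappa\le L^{1-2\varepsilon}$, so $s\ll L^{1-\varepsilon}$. Apply Vitali's lemma on the torus to the disks $B(y,100s)$, and let $\mathcal H_\kappa$ consist of the resulting fivefold dilates. Each selected disk has waste at least $\kappa sL^{-\varepsilon}$, which gives the bound for $m_\kappa$.

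Let $y$ be a site of $\Lambda$ in the fundamental parallelogram and outside $\mathcal H_\kappa$. By Lemma 2, the lattice of Proposition 1(a) for $(y,R/2)$ differs from $\Lambda_1$ by $O(\kappa)$ near $y$. Proposition 1(b) finishes the proof. ∎

### 6.2. Second step: counting the sites

Take $\kappa=\delta^{1/2}$, and write $\mathcal H=\mathcal H_\kappa$ and $m=m_\kappa$. For a site $y$ outside $\mathcal H$, let $x_y=y+u(y)$ be the nearest point of $X$. Then $u$ is a periodic displacement, and
$$|u|\ll\delta^{1/2},\qquad \sigma\ll\delta/L,\qquad m\ll L^{1+\varepsilon}\delta^{1/2},\qquad E(\mathcal H)\gg L^{-\varepsilon}\delta^{1/2}m. \tag{5}$$

Proposition 2 with $\kappa=L^{2\varepsilon}\delta$ shows that $|u|\ll L^{2\varepsilon}\delta$ at all but a fraction $o(1)$ of the sites. Lemma 5 then gives a system $\mathcal H'\supset\mathcal H$ of size $O(m)$ outside which
$$|u|\le t_1=O(L^{3\varepsilon}\delta).$$

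**The index.** Let $M$ be the number of sites on the torus. Their Voronoi cells have area $a_1=L^2/M=a_0+O(\delta/L)$. Let $\mathcal G$ be the set of sites at distance more than $5$ from $\mathcal H'$. Then $M-|\mathcal G|\ll m^2\ll mL$.

Every point of $X$ within $3$ of a site of $\mathcal G$ is one of the points $x_y$. Otherwise it would be at distance less than $1$ from the point matched with its nearest site. So for $y\in\mathcal G$ the cell $V(x_y)$ differs from the lattice cell of $y$ by $O(t_1)$.

The two unions of cells therefore differ only within $O(t_1)$ of the boundary of the lattice union. This boundary has length $O(m)$. Hence the cells of the remaining points of $X$ have total area $(M-|\mathcal G|)a_1+O(t_1m)$. These remaining points include all points of $X$ in $\mathcal H$. It follows that
$$(M-|\mathcal G|)\,a_1+O(t_1m)\ \ge\ a_0\bigl(N_1-|\mathcal G|+E(\mathcal H)\bigr).$$
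By (5), with constants $c,C>0$,
$$M-N_1\ \ge\ E(\mathcal H)-O\bigl((t_1+\delta)m\bigr)\ \ge\ m\bigl(cL^{-\varepsilon}\delta^{1/2}-CL^{3\varepsilon}\delta\bigr)\ \ge\ 0.$$
Thus $M\ge N$. At most $M-|\mathcal G|\ll m^2\ll N^{1-\eta/2}$ points of $X$ are not of the form $x_y$ with $y\in\mathcal G$. Since $t_1\ll N^{-\eta/2}$, the assertion about the centers follows.

**The minimal distance.** Apply Lemma 4(c) to all triangles of the torus whose vertices avoid $\mathcal H'$. For every edge $e$ we obtain
$$(1-|e|^2)L^2\le C(t_1m+t_1\sigma L^2)\ll L^{4\varepsilon}\delta^{1/2}\,W\ll N^{-\eta/3}W.$$
This is the required bound. It gives $N+W_*(N)\le(N+W)(1+O(N^{-1-\eta/3}W))$, and hence the comparison of $W(N)$ with $W_*(N)$.

The last sentence of Theorem 1 is proved in Section 7.1 for $\tau\in\mathbb Q(\omega)$, and in Section 7.3 for the other moduli. ∎

## 7. Proof of Theorems 2 and 3

### 7.1. The triangular torus and its relatives

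Let $\tau\in\mathbb Q(\omega)$. Then $\Gamma$ has some index $k$ in a triangular lattice. Dividing that lattice by $a+b\sqrt{-3}$ produces the index $k(a^2+3b^2)$.

Following Bambah and Chowla [1], take the largest $a$ with $ka^2\le N$, and then the least $b\ge0$ for which this index is at least $N$. This gives
$$W(N)\le M(N)-N\ll N^{1/4},$$
and also the lower bound in Theorem 2.

**The upper bound.** Apply Section 6 to an optimal packing, with $\eta=1/5$. We obtain a triangular lattice $\Lambda$ with $M\ge N$ sites, so $M\ge M(N)$. If its edge length is $s$, then $N+W(N)=Ms^2$. It is enough to prove $1-s^2\le\exp(-L^{c'})$ for some $c'>0$. We may therefore assume $s<1$ and take $\sigma=0$.

*Claim. Suppose a periodic displacement satisfies $|u|\le t$ outside holes of size $m\le L^{1-2\varepsilon}$, where $t\ll L^{-\eta}$. Then, for some constant $c\in\mathbb C$, we have $|u-c|\ll L^\varepsilon t^2$ outside holes of size $O(m)$.*

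Let $q$ be the least number such that, for some $c$, the inequality $|u-c|\le q$ holds at all but a fraction $\varphi$ of the sites. Then $q\le t$ and $|c|\le2t$. Lemma 5, applied to $u-c$, gives
$$|u-c|\le t_1=O\bigl(L^\varepsilon(q+t^2)\bigr)$$
outside holes of size $O(m)$.

By Lemma 4(b) on the torus, the sum of $|\langle\Delta_eu,e\rangle|$ over the edges away from these holes is $O(t_1m)$. Only $O(m)=o(L)$ rows pass near a hole inside $B(0,20C_0L)$. By Markov's inequality, Lemma 3 applies in $B(0,C_0L)$ with $h=O(t_1m/L)$, and with as small a fixed fraction of rows that are not good as we wish. So $u(y)=c_*+i\theta y+O(h)$ at all but a fraction $\varphi/10$ of the sites of that disk.

Two of these sites differ by $\gamma_1$, so periodicity forces $|\theta|L\ll h$. The minimality of $q$ now gives
$$q\ll h\ll L^\varepsilon\,\frac mL\,(q+t^2)\le L^{-\varepsilon}(q+t^2).$$
Hence $q\le t^2$, which proves the claim.

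By (5) we can start with $t\ll L^{-\eta}$ and $m\ll L^{1+\varepsilon-\eta}$. Each use of the claim replaces $t$ by a number at most $t^{3/2}$, and multiplies $m$ by at most a constant. We can thus repeat it $\gg\log L$ times, and we end with $t\le\exp(-L^{c'})$. Lemma 4(c) then gives $1-s^2\ll tm/L^2$, as required.

**Strictness.** Let $M(N)\ge N+2$, and delete two adjacent sites of the triangular lattice. Call a site *free* if it is deleted, or if its circle has been moved slightly so as to touch no other circle.

Suppose two vertices $y+e$ and $y+e'$ of a lattice triangle are free and the third vertex $y$ is not. All contacts of $y$ then lie in the closed half-plane opposite to $e+e'$. A small push in the direction $e+e'$ frees $y$. This is the motion that excludes flat angles from irreducible contact graphs in [11].

Passing from triangle to adjacent triangle, we free every site. The diameter of the circles can then be increased. ∎

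### 7.2. The formula for the square torus

Let $\Gamma=\mathbb Z[i]$. The lattices containing $\Gamma$ are the lattices $B^{-1}\mathbb Z[\omega]$, where $B$ is real-linear, $\det B>0$, and $B(1)=\alpha$, $B(i)=\beta$ lie in $\mathbb Z[\omega]$.

Put $\xi=\alpha-i\beta$ and $\xi'=\alpha+i\beta$. The number $\xi$ ranges over $\mathcal O=\mathbb Z[e^{i\pi/6}]$. The prime denotes the automorphism that fixes $\omega$ and changes the signs of $i$ and $\sqrt3$. We have $\xi\xi'=\alpha^2+\beta^2$ and
$$B(z)=\frac{\xi z+\xi'\bar z}{2},\qquad B^{-1}(z)=\frac{2(\bar\xi z-\xi'\bar z)}{|\xi|^2-|\xi'|^2},\qquad M=\frac{|\xi|^2-|\xi'|^2}{2\sqrt3},$$
where $M$ is the index.

When $\varrho=|\xi'/\xi|$ is small, the minimal distance $d$ is attained at the image of a sixth root of unity. Therefore
$$\frac2{\sqrt3\,d^2}=M\,\frac{|\xi|^2-|\xi'|^2}{|\xi|^2+|\xi'|^2-2H(\xi\xi')}=M+(1+O(\varrho))\frac{H(\xi\xi')}{\sqrt3}. \tag{6}$$
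Note that $\varrho\ll|\xi\xi'|/N$ when $M\ge N$.

We next bound $A(N)$. For $0<h\le1$, the set $\{a\in\mathbb Z[\sqrt3]:|a'|\le h\}$ has gaps $O(1/h)$. This is clear for $h=1$, and follows in general by multiplying by powers of the unit $2+\sqrt3$.

Take $h=N^{-1/10}$ and $x=2\sqrt3N+1$. In this set choose the largest $a$ with $a^2\le x$, and then the least $b\ge0$ with $a^2+b^2\ge x$. For $\xi=a+ib$ we get
$$0\le|\xi|^2-x\ll x^{1/4}h^{-3/2}\ll N^{2/5},\qquad |\xi'|^2\le2h^2.$$
So $0\le M-N\ll N^{2/5}$ and $|\xi\xi'|\ll N^{2/5}$. Thus $A(N)\ll N^{2/5}$.

Applying (6) to a minimizer of $A(N)$ gives $W_*(N)\le(1+O(N^{-3/5}))A(N)$. Conversely, an optimal lattice has deficit $o(N)$, so it is nearly triangular and has a representation with $\varrho$ small. Then (6) gives first $\varrho\ll N^{-3/5}$ and next the reverse inequality. Theorem 1 with $\eta=0.09$ now proves the formula in Theorem 3.

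**The lower bound for almost all $N$.** From here on, $\varepsilon>0$ is an arbitrary small number. Suppose $T\le N\le2T$ and $A(N)\le Y=T^{1/3-\varepsilon}$. For a minimizing $\xi$, the number $|\xi|^2\in\mathbb Z[\sqrt3]$ has order $T$, and its conjugate $|\xi'|^2$ is $O(Y^2/T)$.

Two distinct numbers of this kind differ by $\gg T/Y^2$, because their difference has norm at least $1$ in absolute value. So there are $O(Y^2)$ of them. Each determines $M$, and therefore serves at most $Y+1$ values of $N$. The number of such $N$ is $O(Y^3)=o(T)$.

### 7.3. Constructing good lattices

Let $\Gamma=\mathbb Z+\tau\mathbb Z$ and $c_\tau=2\operatorname{Im}\tau/\sqrt3$. For $\alpha,\beta\in\mathbb Z[\omega]$, the map
$$B(z)=\alpha z+(\beta-\tau\alpha)\frac{\operatorname{Im}z}{\operatorname{Im}\tau}$$
sends $1,\tau$ to $\alpha,\beta$. Let $R\le x\le2R$ and $1/R\le h\le1$, and suppose that
$$\bigl||\alpha|-x\bigr|\le h,\qquad|\beta-\tau\alpha|\le h. \tag{7}$$
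Then the index of $\Gamma$ in $B^{-1}\mathbb Z[\omega]$ and the quantity $2|\mathbb T|/(\sqrt3d^2)$ for this lattice both equal $c_\tau x^2+O(hR)$.

Fix a large constant $C_4$. For $T\le N\le2T$, put $R=\sqrt{T/c_\tau}$ and
$$I_N=\{x>0:\ 0\le c_\tau x^2-N-C_4hR<1\}.$$
These are disjoint intervals of length $\asymp1/R$ in $[R,2R]$. If (7) has a solution for some $x\in I_N$, then $W_*(N)\ll hR$.

The pairs $(\alpha,\beta-\tau\alpha)$ form a lattice in $\mathbb C^2$. Its dual consists of the pairs
$$(\nu,b)=(a+\bar\tau b,\ b),\qquad a,b\in\tfrac{2i}{\sqrt3}\,\mathbb Z[\omega].$$
Let $\psi\ge0$ be a smooth function of integral $1$ supported in the unit ball of $\mathbb C^2$. Sum $\psi((v-(xe^{i\theta},0))/h)$ over the lattice points $v$, and average over $\theta$. By Poisson summation the result is a positive multiple of $1+\Phi(x)$, where
$$\Phi(x)=\sum_{(\nu,b)\ne0}\hat\psi(h\nu,hb)\,J_0(2\pi x|\nu|).$$
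So (7) has a solution whenever $|\Phi(x)|<1$.

We take $h=R^\varepsilon/Q$, with $R^\varepsilon<Q\le R$. The terms with $\max(|\nu|,|b|)>Q$ then contribute $O(1/R)$, and we discard them.

**The last assertion of Theorem 1.** Suppose that, for some fixed $k\ge0$, all remaining terms have $|\nu|\gg Q^{-k}$. This holds for algebraic $\tau\notin\mathbb Q(\omega)$ by Liouville's inequality, and for almost every $\tau$ by the Borel–Cantelli lemma.

Since $J_0(y)\ll y^{-1/2}$, we get $\Phi(x)\ll Q^{4+k/2}R^{-1/2}$. This tends to zero for $Q=R^{1/(k+9)}$. For small $\varepsilon$ we conclude that $W_*(N)\ll R^{1+\varepsilon}/Q\le N^{1/2-\eta}$, with some $\eta>0$, for all large $N$.

**The upper bound for almost all $N$ in Theorem 3.** Let $\tau=i$ and $Q=R^{1/3-\varepsilon}$. Now $3\nu\in\mathcal O$, the number $\nu$ determines $b$, and its conjugate $\nu'=\nu+2ib$ is $O(Q)$. We use three facts about the remaining terms.

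1. By the norm bound, the numbers $\nu$ are at distance $\gg1/Q$ from each other and from $0$. So $O(s^2Q^2)$ of them have $|\nu|\le s$. It follows that $\sum|\nu|^{-1}\ll Q^3$ and $\sum|\nu|^{-3/2}\ll Q^{5/2}$.
2. By the norm bound in $\mathbb Z[\sqrt3]$, distinct values of $|\nu|^2$ differ by $\gg Q^{-2}$. So distinct values of $|\nu|$ differ by $\gg Q^{-3}\ge1/R$.
3. Each value of $|\nu|$ occurs $O(R^\varepsilon)$ times. Indeed, the ideal $(3\nu)$ divides $(9|\nu|^2)$, so the divisor bound applies, and generators of one ideal with equal modulus differ by a root of unity.

Insert $J_0(y)=\sqrt{2/\pi y}\,\cos(y-\pi/4)+O(y^{-3/2})$ and collect equal frequencies. For real frequencies $\lambda$ separated by $\gg1/R$, the mean value theorem of Montgomery and Vaughan [9] states that
$$\int_R^{2R}\Bigl|\sum_\lambda c_\lambda e^{2\pi i\lambda x}\Bigr|^2dx\ll R\sum_\lambda|c_\lambda|^2.$$
Together with the three facts, it gives
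$$\int_R^{2R}|\Phi(x)|^2dx\ll R^\varepsilon Q^3+R^{-2}Q^5\ll R^{1-2\varepsilon}.$$

Thus $|\Phi|\ge1$ throughout $I_N$ for only $O(R^{2-2\varepsilon})=o(T)$ values of $N$. All other $N\in[T,2T]$ satisfy
$$W(N)\le W_*(N)\ll hR\ll N^{1/3+\varepsilon}.$$
Since $\varepsilon$ is arbitrary, Theorem 3 is proved. ∎

## 8. Conclusion

On the square torus, the packings of bounded deficit found in [6] are exceptional: the typical deficit is $N^{1/3+o(1)}$. For every large $N$, a lattice with vacancies attains the optimal deficit up to a factor $1+o(1)$, and the pair $\alpha,\beta$ that minimizes $A(N)$ specifies such a lattice.

Three questions are left open. We have not computed $N_0$, so the results say nothing about particular small cases such as $N=9$. We have not removed the error term in Theorem 2 when $M(N)=N+1$. Finally, Theorem 1 does not cover deficits of size $N^{1/2-o(1)}$, which our estimates do not exclude when the modulus is extremely well approximated by elements of $\mathbb Q(\omega)$.
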